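\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\hN}{\widehat{\mathbb{N}}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cM}{\overline{\mathcal{M}}}
\newcommand{\Mirr}{\mathcal{M}_{\operatorname{irr}}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Hol}{C^{0,\alpha}(I)}
\newcommand{\one}{\mathbf{1}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\pair}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\supp}{supp}
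\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\card}{card}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Ergodic optimization for the Gauss map via return times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 37A99; Secondary: 37A44, 37E05}
\keywords{Gauss map, maximizing measure, typical periodic optimization,
typical finite optimization}

\begin{abstract}
Short, self-contained proofs are given of the five main theorems of Huang,
Jenkinson and Li on ergodic optimization for the Gauss map. In particular,
typical periodic optimization for essentially compact potentials is obtained
without sub-actions, the Bressaud--Quas lemma, or estimates on the gaps of
periodic orbits. One inequality, found by cutting orbits at their returns to a
set, replaces all three. The same argument proves the typical finite
optimization conjecture for the Gauss map.
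\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The aim of this article is to simplify the theory of maximizing measures
developed by Huang, Jenkinson \& Li \cite{HJL25} for the Gauss map of
$I\coloneqq[0,1]$,
\[
 G(x)\coloneqq 1/x-\lfloor 1/x\rfloor\quad(0<x\le1),\qquad G(0)\coloneqq0 .
\]
Write $\M$ for the set of $G$-invariant Borel probability measures, $\cM$ for
its weak$^*$ closure, and $\pair{\nu}{\phi}$ for $\int\phi\,\mathrm d\nu$. A
continuous potential $\phi\colon I\to\mathbb R$ has \emph{ergodic supremum}
\[
 Q(\phi)\coloneqq\sup_{\nu\in\M}\pair{\nu}{\phi}
 =\max_{\nu\in\cM}\pair{\nu}{\phi}.
\]
A measure in $\cM$ that realises this value is \emph{limit-maximizing} for
$\phi$. It is \emph{maximizing} if it also lies in $\M$.

For open expanding maps, Contreras \cite{Co16} proved the conjecture of Yuan \&
Hunt \cite{YH99} that the potentials in an open dense set are maximized by a
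periodic orbit. This is known as \emph{typical periodic optimization} (TPO).
For the Gauss map, it was shown in \cite{HJL25} that TPO fails in the full
H\"older space but holds among the essentially compact potentials. A
substitute for the full space, \emph{typical finite optimization} (TFO), was
left there as a conjecture.

\subsection{Main results}

Fix $\alpha\in(0,1]$, and let $\Hol$ be the Banach space of $\alpha$-H\"older
functions on $I$. Theorems~\ref{A}--\ref{E} below are those of \cite{HJL25},
with the same lettering.

Let $\Mirr$ consist of the measures in $\M$ that give no mass to the
rationals, and let $\cP\subseteq\Mirr$ consist of the uniform measures on
irrational periodic orbits. To a word $s=a_1\dots a_n$ of positive integers,
$n\ge0$, attach the measure
\begin{equation}\label{e_rho}
 \rho_s\coloneqq\frac1{n+1}\bigl(\delta_0+\delta_{[a_n]}
 +\delta_{[a_{n-1},a_n]}+\dots+\delta_{[a_1,\dots,a_n]}\bigr),
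\end{equation}
where $[a_1,\dots,a_n]=1/(a_1+1/(\cdots+1/a_n))$. The empty word gives
$\delta_0$, and the other words give the \emph{finite-continued-fraction
measures}. Let $\cR$ be the set of all the $\rho_s$.

\begin{thmx}\label{A}
The members of $\cM$ are exactly the measures $c\nu+\sum_s c_s\rho_s$ with
$\nu\in\Mirr$, $c,c_s\ge0$, and $c+\sum_sc_s=1$.
\end{thmx}

This spells out the ``convex hull'' of \cite[Theorem~A]{HJL25} as it is used in
the proof given there: $\delta_0$ is included, and countable combinations are
allowed. Both conventions are needed.

\begin{thmx}[Ma\~n\'e lemma]\label{B}
For each $\phi\in\Hol$ there is $u\in\Hol$ with
\[
 u(x)=\sup_{a\in\N}\,\bigl(\phi-Q(\phi)+u\bigr)\Bigl(\frac1{a+x}\Bigr)
 \quad\text{for all }x\in I.
\]
\end{thmx}

For $\mu\in\cP\cup\cR$, define
\[
 U_\mu\coloneqq\text{the interior in $\Hol$ of }
 \{\phi:\mu\text{ is the only limit-maximizing measure for }\phi\}.
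\]
In the language of \cite{HJL25}, members of $U_\mu$ have the finite
optimization property, and if $\mu\in\cP$ they have the periodic optimization
property. The optimizing measure is moreover \emph{locked}, that is, unchanged
by small perturbations. Hence Theorems~\ref{D} and~\ref{E} below include the
stronger locking versions in \cite[Section~7]{HJL25}.

\begin{thmx}[Failure of TPO]\label{C}
Some nonempty open subset of $\Hol$ consists of potentials with no maximizing
measure, and in particular with no periodic one.
\end{thmx}

A potential is \emph{rationally maximized} if it has a limit-maximizing measure
in $\cR$. It is \emph{essentially compact} if it has a maximizing measure whose
support omits $0$. Denote the corresponding subsets of $\Hol$ by
$\mathfrak R^\alpha$ and $\mathfrak E^\alpha$.

\begin{thmx}[TFO for rationally maximized potentials]\label{D}
The open set $\bigcup_{\mu\in\cR}U_\mu$ is a dense subset of
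$\mathfrak R^\alpha$.
\end{thmx}

\begin{thmx}[TPO for essentially compact potentials]\label{E}
The open set $\bigcup_{\mu\in\cP}U_\mu$ is a dense subset of
$\mathfrak E^\alpha$.
\end{thmx}

The argument for Theorem~\ref{E} does not need to avoid the discontinuities of
$G$. It therefore also gives the conjecture of \cite{HJL25}, of which we know
no earlier proof.

\begin{thmx}[TFO for the Gauss map]\label{F}
The open set $\bigcup_{\mu\in\cP\cup\cR}U_\mu$ is dense in $\Hol$.
\end{thmx}

Among the five earlier theorems, Theorem~\ref{E} rests on the most machinery.
Its model, the theorem of Contreras, was first proved using a Ma\~n\'e lemma
and the generic zero entropy theorem of Morris \cite{Mo08}. The latter depends
on the super-polynomial approximation of invariant sets by periodic orbits, due
to Bressaud \& Quas \cite{BQ07}. Huang, Lian, Ma, Xu \& Zhang \cite{HLMXZ} (see
also Bochi's exposition \cite{Boc19}) removed the zero entropy step. They start
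from a Bressaud--Quas orbit and halve it repeatedly, until its points are well
separated in comparison with its distance to a maximizing set. A perturbation
argument based on the Ma\~n\'e lemma then makes this orbit maximizing. The
proof of Theorem~\ref{E} in \cite{HJL25} quotes the existence of such an orbit,
and localises the perturbation argument with the help of Theorem~\ref{B}. The
recent prevalence theorem of Hao, Koval \& Li \cite{HKL26} builds on the same
tools, and TPO for countable Markov shifts \cite{HJXXZ26} is proved by
reduction to the theorem of Contreras.

The work closest to ours in method is that of Du, Su \& Thieullen \cite{DST26}
on Ma\~n\'e's conjecture for Tonelli Lagrangians and twist maps. They select a
periodic orbit variationally, prove a finite-time action comparison for it, and
construct a dominated function by averaging a Lax--Oleinik evolution over time.
We select an orbit by minimizing its total cost plus a small multiple of its
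length. This is the discrete form of their rule for autonomous systems, and the
reason why the selected length tends to infinity is also found there
\cite[Section~1.3]{DST26}.

Our contribution is the observation that nothing has to be constructed after
this selection. Suppose the selected orbit has length $p$, and divide $I$ into
$p$ cells, one around each of its points. Cut an arbitrary orbit at its visits
to one cell. Each piece can be closed up, and then cannot beat the selected
orbit. Adding the resulting $p$ inequalities shows that the selected orbit is
optimal after a perturbation of H\"older norm $O(1/p)$. This is the content of
Lemma~\ref{l_return} and Proposition~\ref{p_dense}. Cutting at returns is
itself a classical device; it is used with a single cylinder in
\cite[Lemma~4]{HJXXZ26}.

The remaining proofs shorten known arguments. Theorem~\ref{A} uses the
compactified shift of \cite{HJL25}, where Kac's tower decomposition \cite{Ka47}
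gives the coefficients $c_s$ directly. Theorem~\ref{B} uses the operator of
Bousch \cite{Bou00} and the same limit superior as \cite{HJL25}. Locking comes
from an inequality of the kind proved by Bochi \& Zhang \cite{BZ15}; here one
count of visits treats periodic and rational orbits together, in place of
transport sequences. Beyond basic measure theory, we assume only that infinite
continued fractions are irrational and that $G$ shifts their digits.

\subsection{Organisation of the article}

Section~\ref{s_notation} fixes notation, and Section~\ref{s_gauss} contains two
elementary lemmas on inverse branches. Theorems~\ref{A} and~\ref{B} are proved
in Sections~\ref{s_closure} and~\ref{s_mane}; neither is used afterwards.
Section~\ref{s_tfo} contains the main argument and the proofs of
Theorems~\ref{C}--\ref{F}. The locking property is proved in
Appendix~\ref{s_lock}.

\section{Notation}\label{s_notation}

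Let $\N=\{1,2,\dots\}$, and let $\hN=\N\cup\{\infty\}$ be its one-point
compactification. The length of a word $w$ is $\abs w$. Words over $\hN$ are
taken to be nonempty, whereas the set $\N^*$ of finite words over $\N$ includes
the empty word.

We write $\abs\phi_\alpha$ for the $\alpha$-H\"older seminorm,
$\norm\phi_\alpha\coloneqq\norm\phi_\infty+\abs\phi_\alpha$, and
$S_n\phi\coloneqq\sum_{i=0}^{n-1}\phi\circ G^i$. For nonempty $F\subseteq I$
put
\[
 d_F(x)\coloneqq\dist(x,F)^\alpha .
\]
Since $\abs{x-y}^\alpha$ is a metric on $I$, we have $\norm{d_F}_\alpha\le2$.

\section{The Gauss map and its cycles}\label{s_gauss}

\subsection{Inverse branches}

Put $G_a(x)\coloneqq1/(a+x)$ for $a\in\N$, and $G_\infty\coloneqq0$. The map
$(a,x)\mapsto G_a(x)$ is continuous on $\hN\times I$. For
$w=a_1\dots a_n\in\hN^n$, define
\[
 G_w\coloneqq G_{a_1}\circ\dots\circ G_{a_n},\qquad
 S_w\phi\coloneqq\sum_{i=1}^n\phi\circ G_{a_i\dots a_n}.
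\]
The \emph{digits} of $x\in I$ are $a_i(x)\coloneqq\lfloor1/G^{i-1}x\rfloor$,
with $\lfloor1/0\rfloor\coloneqq\infty$. The identity $x=G_{a_1(x)}(Gx)$ holds
at every $x\in I$. So if $w$ consists of the first $n$ digits of $x$, then
\begin{equation}\label{e_digits}
 x=G_w(G^nx)\quad\text{and}\quad S_n\phi(x)=S_w\phi(G^nx).
\end{equation}

We have $-1\le G_a'\le0$. Also $G_{ab}'(x)=(a(b+x)+1)^{-2}\le1/4$ for
$a,b\in\N$, while $G_{ab}$ is constant if $a$ or $b$ is $\infty$. Hence every
word $w$ satisfies
\begin{equation}\label{e_contract}
 \abs{G_w'}\le2^{1-\abs w}\quad\text{and}\quad G_w'\le1/2 .
\end{equation}
Thus $x-G_w(x)$ has derivative at least $1/2$. It follows that
$G_w\colon I\to I$ has exactly one fixed point $x_w$, and that
\begin{equation}\label{e_fixed}
 \abs{x-x_w}\le2\abs{x-G_w(x)}\quad\text{for all }x\in I.
\end{equation}

\subsection{Cycle measures}

The \emph{cycle} of $w=a_1\dots a_n\in\hN^n$ is the list of points
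$y_i\coloneqq G_{a_i\dots a_n}(x_w)$, $1\le i\le n$, which may contain
repetitions. Set $\mu_w\coloneqq\frac1n\sum_{i=1}^n\delta_{y_i}$, so that
$S_w\phi(x_w)=n\pair{\mu_w}{\phi}$.

\begin{lemma}\label{l_cycles}
If $w\in\N^n$, then $\mu_w\in\cP$. If $w$ contains $\infty$, then its cycle
contains $0$, and $\mu_w$ is a finite convex combination of members of $\cR$.
The map $w\mapsto\mu_w$ is continuous on $\hN^n$ with values in $\cM$, and
$\cR\subseteq\cM$.
\end{lemma}

\begin{proof}
If $w\in\N^n$, then $x_w$ is the irrational number with digits $www\dots$, and
the cycle runs through its periodic orbit a whole number of times.

In general $y_i=G_{a_i}(y_{i+1})$, with indices modulo $n$. If $a_i=\infty$,
then $y_i=0$. Let $s\in\N^*$ be the maximal block of finite digits that
cyclically precedes this $\infty$. The points of the cycle at the positions of
$s\infty$ are those listed in \eqref{e_rho}. So
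$n\mu_w=\sum(\abs s+1)\rho_s$, with one term for each occurrence of $\infty$.
In particular, $\rho_s=\mu_{s\infty}$.

By \eqref{e_fixed}, $\abs{x_v-x_w}\le2\abs{G_v(x_v)-G_w(x_v)}\to0$ as $w\to v$
in $\hN^n$. Hence $\mu_w$ depends continuously on $w$. As $\N^n$ is dense in
$\hN^n$, every $\mu_w$ lies in $\cM$.
\end{proof}

The next lemma consists of the usual distortion and closing estimates. Thanks
to the digit $\infty$, they hold at every point of $I$.

\begin{lemma}\label{l_close}
Let $\phi\in\Hol$ and $K\coloneqq\abs\phi_\alpha/(1-2^{-\alpha})$. Then
$\abs{S_w\phi}_\alpha\le K$ for every word $w$. If $w$ consists of the first
$n\ge1$ digits of $x\in I$, then
\[
 \abs{S_n\phi(x)-n\pair{\mu_w}{\phi}}\le2K\abs{G^nx-x}^\alpha .
\]
\end{lemma}

\begin{proof}
By \eqref{e_contract},
$\abs{S_w\phi}_\alpha\le\abs\phi_\alpha\sum_{k\ge1}2^{(1-k)\alpha}=K$. By
\eqref{e_digits}, the difference to be estimated equals
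$S_w\phi(G^nx)-S_w\phi(x_w)$. Finally, \eqref{e_fixed} at the point $G^nx$
gives $\abs{G^nx-x_w}\le2\abs{G^nx-x}$.
\end{proof}

\section{The closure of the set of invariant measures}\label{s_closure}

\begin{proof}[\bf Proof of Theorem~\ref{A}]
The set $\cM$ is closed and convex, and contains $\Mirr\cup\cR$ by
Lemma~\ref{l_cycles}. So it contains all the stated combinations.

For the converse, let $\sigma$ be the shift on the compact space
$\Omega\coloneqq\hN^\N$. By \eqref{e_contract}, the limit
$\pi(a_1a_2\dots)\coloneqq\lim_nG_{a_1\dots a_n}(0)$ is uniform, so
$\pi\colon\Omega\to I$ is continuous. The Borel map
$\kappa(x)\coloneqq(a_i(x))_{i\ge1}$ satisfies
$\kappa\circ G=\sigma\circ\kappa$, and $\pi\circ\kappa$ is the identity by
\eqref{e_digits} and \eqref{e_contract}. Suppose that $\nu_k\in\M$ converge to
$\mu$. Any limit point $m$ of the measures $\kappa_*\nu_k$ is then a
$\sigma$-invariant probability measure with $\pi_*m=\mu$.

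Let $\Sigma\coloneqq\N^\N$. The sets $\Sigma\subseteq\sigma^{-1}\Sigma$ have
equal measure, so $m|_\Sigma$ is invariant. On $\Sigma$, the map $\pi$ takes
irrational values and $\pi\circ\sigma=G\circ\pi$. Thus $\pi_*(m|_\Sigma)=c\nu$
for some $c\ge0$ and $\nu\in\Mirr$.

Write $m(w)$ for the measure of the cylinder of sequences beginning with $w$.
The set $\Omega\smallsetminus\Sigma$ is the disjoint union of the cylinders of
the words $s\infty$, $s\in\N^*$. On such a cylinder $\pi$ equals the continued
fraction $[s]$, read as $0$ if $s$ is empty. Invariance gives
$m(s\infty)=m(\infty s\infty)+\sum_{a\in\N}m(as\infty)$, and so by induction
\[
 m(s\infty)=\sum_{v\in\N^*,\ \abs v<n}m(\infty vs\infty)
 +\sum_{v\in\N^n}m(vs\infty).
\]
The last sum is the measure of a set on which the first $\infty$ occurs at
position $n+\abs s+1$. These sets are disjoint for different $n$, so the sum
tends to $0$. Grouping terms according to the word $r=vs$, we obtain
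\[
 \mu-c\nu=\sum_{s\in\N^*}m(s\infty)\,\delta_{[s]}
 =\sum_{v,s\in\N^*}m(\infty vs\infty)\,\delta_{[s]}
 =\sum_{r\in\N^*}(\abs r+1)\,m(\infty r\infty)\,\rho_r .
\]
The coefficients, together with $c$, add up to $\mu(I)=1$.
\end{proof}

\section{The Ma\~n\'e lemma}\label{s_mane}

\begin{proof}[\bf Proof of Theorem~\ref{B}]
Subtracting a constant, assume that $Q(\phi)=0$. Let $K$ be as in
Lemma~\ref{l_close}. For bounded $u$, put
$\cL u\coloneqq\sup_{a\in\N}(\phi+u)\circ G_a$. By induction, and then by
continuity in $w$,
\[
 h_n\coloneqq\cL^n0=\sup_{w\in\N^n}S_w\phi=\max_{w\in\hN^n}S_w\phi .
\]
Lemma~\ref{l_close} gives $\abs{h_n}_\alpha\le K$. It also gives $h_n\le K$,
because $S_w\phi(x_w)=n\pair{\mu_w}{\phi}\le0$ by Lemma~\ref{l_cycles}. For all
$x,y\in I$, \eqref{e_digits} yields
\[
 h_n(y)\ge h_n(G^nx)-K\ge S_n\phi(x)-K .
\]
Integrating in $x$ against $\nu\in\M$, and taking the supremum over $\nu$, we
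get $h_n\ge-K$.

The functions $u_n\coloneqq\sup_{k\ge n}h_k$ therefore form a bounded
decreasing sequence with $\abs{u_n}_\alpha\le K$. They converge uniformly to
some $u\in\Hol$. Interchanging suprema gives $\cL u_n=u_{n+1}$. Since
$\norm{\cL u-\cL u_n}_\infty\le\norm{u-u_n}_\infty$, we conclude that
$\cL u=u$.
\end{proof}

\section{Typical finite optimization}\label{s_tfo}

We first show that a small perturbation makes some cycle measure
limit-maximizing. The open sets in Theorems~\ref{C}--\ref{F} then come from the
following proposition, whose proof in Appendix~\ref{s_lock} uses only
Section~\ref{s_gauss}.

\begin{prop}[Locking]\label{p_lock}
If $\mu\in\cP\cup\cR$ is limit-maximizing for $\phi\in\Hol$, then $\phi$ lies
in the closure of $U_\mu$.
\end{prop}

\subsection{TFO for H\"older potentials}

Fix $\phi\in\Hol$, write $Q\coloneqq Q(\phi)$, and let $K$ be as in
Lemma~\ref{l_close}. Define the \emph{cost} of a word $w$ over $\hN$ by
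\[
 c_\phi(w)\coloneqq\abs w\,\bigl(Q-\pair{\mu_w}{\phi}\bigr).
\]
By Lemma~\ref{l_cycles}, the cost is nonnegative, and continuous on each
compact set $\hN^n$. So for each $t>0$ the minimum over all words
\begin{equation}\label{e_eta}
 \eta(t)\coloneqq\min_w\,\bigl(c_\phi(w)+t\abs w\bigr)
 =\min_w\,\abs w\,\bigl(Q+t-\pair{\mu_w}{\phi}\bigr)
\end{equation}
is attained and is positive.

\begin{lemma}[Return inequality]\label{l_return}
Let $t>0$, let $y_1,\dots,y_p\in I$ be any points, not necessarily distinct,
and let $F\coloneqq\{y_1,\dots,y_p\}$. Then for all $\nu\in\cM$,
\begin{equation}\label{e_return}
 \eta(t)\le p\,\bigl(Q+t-\pair{\nu}{\phi}\bigr)+4K\pair{\nu}{d_F}.
\end{equation}
\end{lemma}

\begin{proof}
By continuity we may assume that $\nu\in\M$. Put $f\coloneqq Q+t-\phi$ and
$\eta\coloneqq\eta(t)$. Lemma~\ref{l_close} and \eqref{e_eta} give
\begin{equation}\label{e_piece}
 S_nf(x)\ge\eta-2K\abs{G^nx-x}^\alpha\quad\text{for all }x\in I,\ n\ge1.
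\end{equation}

Fix a Borel set $V\subseteq I$ and a point $y\in I$, and put
$h\coloneqq\one_V\cdot(\eta-4K\abs{\,\cdot-y}^\alpha)$. Given $x$ and $n$, let
$n_1<\dots<n_k$ be the times in $[0,n)$ at which the orbit of $x$ is in $V$,
and let $e_i\coloneqq\abs{G^{n_i}x-y}^\alpha$. By \eqref{e_piece}, the sum of
$f$ along the orbit is at least
\begin{itemize}
\item $-2K$ over the times before the first visit (all of $[0,n)$ if $k=0$);
\item $\eta-2K(e_i+e_{i+1})$ over $[n_i,n_{i+1})$, for $1\le i<k$;
\item $\eta-2K$ over $[n_k,n)$, if $k\ge1$.
\end{itemize}
Hence
\[
 S_nf(x)\ge k\eta-4K\sum_{i=1}^ke_i-4K=S_nh(x)-4K .
\]
Integrate against $\nu$, divide by $n$, and let $n\to\infty$. This gives
\begin{equation}\label{e_cell}
 \pair{\nu}{f}\ge\eta\,\nu(V)-4K\int_V\abs{x-y}^\alpha\,\mathrm d\nu(x).
\end{equation}

Now let $V_j$ be the set of $x\in I$ for which $j$ is the least index
minimizing $\abs{x-y_j}$. The sets $V_1,\dots,V_p$, some possibly empty,
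partition $I$, and $\abs{x-y_j}^\alpha=d_F(x)$ on $V_j$. Adding \eqref{e_cell}
over the $p$ pairs $(V_j,y_j)$ gives
$p\pair{\nu}{f}\ge\eta-4K\pair{\nu}{d_F}$, which is \eqref{e_return}.
\end{proof}

\begin{prop}\label{p_dense}
For every $\phi\in\Hol$ and $\epsilon>0$, there are a word $w$ with
$c_\phi(w)<\epsilon$ and a potential $\phi'$ with
$\norm{\phi'-\phi}_\alpha<\epsilon$ such that $\mu_w$ is limit-maximizing for
$\phi'$.
\end{prop}

\begin{proof}
If some word has cost $0$, take that word and $\phi'=\phi$. Otherwise, by
compactness, the cost has a positive minimum on each $\hN^n$.

Apply \eqref{e_return} to the points $y_j=j/p$ and a limit-maximizing measure
$\nu$. This gives $\eta(t)\le pt+4Kp^{-\alpha}$ for every $p\in\N$, so
$\eta(t)\to0$ as $t\to0$. Let $w_t$ attain the minimum in \eqref{e_eta}. Then
$c_\phi(w_t)\to0$, and therefore $\abs{w_t}\to\infty$. Fix $t$ so small that
$w\coloneqq w_t$ and $p\coloneqq\abs w$ satisfy $c_\phi(w)<\epsilon$ and
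$8K/p<\epsilon$.

Apply \eqref{e_return} again, now to the cycle of $w$, so that $F=\supp\mu_w$.
Since $\eta(t)=p\,(Q+t-\pair{\mu_w}{\phi})$, it reads
\[
 \pair{\nu}{\phi}-\frac{4K}p\pair{\nu}{d_F}\le\pair{\mu_w}{\phi}
 \quad\text{for all }\nu\in\cM .
\]
As $\mu_w\in\cM$ and $\pair{\mu_w}{d_F}=0$, the measure $\mu_w$ is
limit-maximizing for $\phi'\coloneqq\phi-(4K/p)\,d_F$. Moreover,
$\norm{\phi'-\phi}_\alpha\le8K/p<\epsilon$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{F}]
Given $\phi$ and $\epsilon$, take $w$ and $\phi'$ from
Proposition~\ref{p_dense}. By Lemma~\ref{l_cycles}, $\mu_w$ is a convex
combination of members of $\cP\cup\cR\subseteq\cM$. One of these, say $\mu$, is
then limit-maximizing for $\phi'$. By Proposition~\ref{p_lock}, $\phi'$ lies in
the closure of $U_\mu$.
\end{proof}

\subsection{Rationally maximized potentials and the failure of TPO}

\begin{proof}[\bf Proof of Theorem~\ref{D}]
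For $\mu\in\cR$ we have $U_\mu\subseteq\mathfrak R^\alpha$ by definition.
Density is Proposition~\ref{p_lock}.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{C}]
The measure $\mu\coloneqq\frac12(\delta_0+\delta_1)\in\cR$ is limit-maximizing
for the zero potential. So $U_\mu$ is nonempty by Proposition~\ref{p_lock}. A
maximizing measure for a member of $U_\mu$ would have to equal $\mu$. But $\mu$
is not invariant, since $G_*\mu=\delta_0$.
\end{proof}

\subsection{TPO for essentially compact potentials}

\begin{proof}[\bf Proof of Theorem~\ref{E}]
Each $\mu\in\cP$ is invariant and has $0\notin\supp\mu$, so
$U_\mu\subseteq\mathfrak E^\alpha$.

Let $\phi\in\mathfrak E^\alpha$ have a maximizing measure $\nu$ whose support
$Z$ omits $0$. For $b>0$ put $\psi\coloneqq\phi-b\,d_Z$. Since $\psi\le\phi$
and $\pair{\nu}{\psi}=\pair{\nu}{\phi}$, we have $Q(\psi)=Q(\phi)$. If a word
$w$ contains $\infty$, then its cycle contains $0$, and so
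\[
 c_\psi(w)=c_\phi(w)+b\abs w\pair{\mu_w}{d_Z}\ge b\,d_Z(0)>0 .
\]
Apply Proposition~\ref{p_dense} to $\psi$ with
$\epsilon\coloneqq b\,d_Z(0)\le b$. The resulting word $w$ cannot contain
$\infty$, so $\mu_w\in\cP$. The resulting potential $\psi'$ lies in the closure
of $U_{\mu_w}$ by Proposition~\ref{p_lock}, and $\norm{\psi'-\phi}_\alpha<3b$.
Since $b$ was arbitrary, the theorem follows.
\end{proof}

\begin{rem}
Section~7 of \cite{HJL25} uses a second definition of essential compactness,
namely that for some $m$, the value $Q(\phi)$ equals the ergodic supremum over
the set $E_m$ of irrationals with all digits at most $m$. Every member of
$\bigcup_{\mu\in\cP}U_\mu$ has this property. Every potential with this
property lies in $\mathfrak E^\alpha$, because $G$ is continuous on the compact
invariant set $E_m$, which omits $0$. So Theorem~\ref{E} holds with either
definition.
\end{rem}

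\appendix

\section{The locking property}\label{s_lock}

\begin{lemma}\label{l_lock}
For each $\mu\in\cP\cup\cR$ there is $g\in\Hol$ with $\pair{\mu}{g}=0$ and
\begin{equation}\label{e_lock}
 \pair{\nu-\mu}{\psi}\le\abs\psi_\alpha\,\pair{\nu}{g}
 \quad\text{for all }\nu\in\cM,\ \psi\in\Hol .
\end{equation}
\end{lemma}

\begin{proof}
Let $F\coloneqq\supp\mu$ and $p\coloneqq\card F$. Let $z\coloneqq0$ if
$\mu\in\cR$, and let $z$ be any point of $F$ if $\mu\in\cP$. Write $y\to y'$ if
$y=G_a(y')$ for some $a\in\hN$. This relation is a compact subset of
$I\times I$, and $x\to Gx$ for every $x\in I$.

\smallskip
\emph{Claim.} The measure $\mu$ is uniform on $F$, and every closed path
$y_0\to\dots\to y_k=y_0$ in $F$ with $k\ge1$ passes through $z$.

\smallskip
For $\mu\in\cP$ this holds because $y\to y'$ forces $y'=Gy$ when $y$ is
irrational. For $\mu\in\cR$, call $q+r$ the \emph{height} of a reduced fraction
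$q/r\in I$. A branch $G_a$ with $a\in\N$ sends $q/r$ to the reduced fraction
$r/(ar+q)$, which has greater height. So the points in \eqref{e_rho} are
distinct, and the height strictly decreases along any path in
$F\smallsetminus\{0\}$. The claim follows.

\smallskip
For $y\in F$ let $V_y\coloneqq\{x\in I:\abs{x-y}<\delta\}$. Here $\delta>0$ is
chosen so small that distinct points of $F$ are at least $2\delta$ apart, and
that
\[
 x\in V_y\ \text{ and }\ Gx\in V_{y'}\quad\text{imply}\quad y\to y' .
\]
This is possible because $F$ is finite and the relation is compact. Put
$B\coloneqq I\smallsetminus\bigcup_{y\in F}V_y$ and $W\coloneqq V_z\cup B$.

An orbit that is in $V_y$ at times $i<j$ must be in $W$ at some time in
$[i,j)$. Indeed, if it avoids $B$, then it traces a closed path in $F$, and the
claim applies. Hence $S_n\one_{V_y}\le S_n\one_W+1$ for all $n$. Integrating,
dividing by $n$, and letting $n\to\infty$, we get
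\begin{equation}\label{e_count}
 \nu(V_y)\le\nu(W)\quad\text{for all }y\in F,\ \nu\in\M .
\end{equation}

Let $h\coloneqq\max\{0,\,1-\dist(\cdot,V_z)/\delta\}$, which equals $1$ on
$V_z$ and $0$ on $F\smallsetminus\{z\}$. Define
\[
 g\coloneqq ph-1+\bigl(1+(p+2)\delta^{-\alpha}\bigr)d_F ,
\]
so that $g\in\Hol$ and $\pair{\mu}{g}=0$.

In proving \eqref{e_lock} we may assume that $\nu\in\M$, by continuity. After
scaling $\psi$ and adding a constant, we may also assume that
$\abs\psi_\alpha=1$ and $\sum_{y\in F}\psi(y)=0$, the case of constant $\psi$
being trivial. Then $\pair{\mu}{\psi}=0$ and $\norm\psi_\infty\le1$. By
\eqref{e_count},
\[
 \sum_{y\in F}\nu(V_y)\psi(y)
 =\sum_{y\in F}\bigl(\nu(V_y)-\nu(W)\bigr)\psi(y)
 \le\sum_{y\in F}\bigl(\nu(W)-\nu(V_y)\bigr)=p\,\nu(W)-1+\nu(B).
\]
Since $\psi\le\psi(y)+d_F$ on $V_y$ and $\psi\le1$ on $B$, it follows that
\[
 \pair{\nu}{\psi}\le\pair{\nu}{d_F}+p\,\nu(W)-1+2\nu(B)\le\pair{\nu}{g}.
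\]
The last step uses $\one_W\le h+\one_B$ and $\one_B\le\delta^{-\alpha}d_F$.
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{p_lock}]
Take $g$ from Lemma~\ref{l_lock}, and let $\nu\in\cM\smallsetminus\{\mu\}$.
H\"older functions separate measures, so \eqref{e_lock} forces
$\pair{\nu}{g}>0$. If $b>0$ and $\norm\psi_\alpha<b$, then
$\pair{\nu-\mu}{\phi}\le0$ and \eqref{e_lock} give
\[
 \pair{\nu-\mu}{\phi-bg+\psi}\le(\abs\psi_\alpha-b)\,\pair{\nu}{g}<0 .
\]
Thus $\mu$ is the only limit-maximizing measure for $\phi-bg+\psi$. Hence
$\phi-bg\in U_\mu$ for every $b>0$, and these potentials converge to $\phi$ as
$b\to0$.
\end{proof}

\end{document}
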